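\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\id}{id}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CC}{\mathcal C}
\newcommand{\reg}{P^{\mathrm{reg}}}

\begin{document}

\title[Smoothing with a pointwise curvature bound]{Smoothing polyhedral spaces with a pointwise lower curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
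We give a short proof of Petrunin's smoothing conjecture, a theorem of Bamler and Cabezas-Rivas: a compact nonnegatively curved Euclidean polyhedral space without boundary is the initial condition of an orbifold Ricci flow with geometrically nonnegative curvature. The new step is to approximate the space by smooth orbifolds whose curvature is almost nonnegative at every point. We do this by replacing a tube around each singular face with a warped product whose warping function is concave. Morrey estimates, segment inequalities and multiscale blow-up arguments are then not needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

A basic problem about Alexandrov spaces is to decide which of them are limits of smooth spaces with the same lower curvature bound. The topology of the links can prevent a noncollapsed approximation by manifolds \cite{Kap}. For polyhedral spaces, Petrunin conjectured that no obstruction remains once orbifolds are admitted \cite{Pet,LMPS}. Bamler and Cabezas-Rivas \cite{BC} recently proved this. The purpose of this paper is to give a much shorter proof of their theorem.

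\begin{thm}[\textbf{Smoothing Conjecture}]\label{thm:main}
Every compact Euclidean polyhedral space $P$ of dimension $n\ge2$ that has no boundary and is nonnegatively curved in the sense of Alexandrov is a Gromov--Hausdorff limit of closed Riemannian orbifolds with geometrically nonnegative curvature.
\end{thm}

A curvature tensor is \emph{geometrically nonnegative} if it lies in the convex cone $\CC$ generated by the $O(n)$-orbit of the curvature tensor of $\Sph^2\times\R^{n-2}$. The theorem is elementary for $n=2$. For $n=3$ it is due to Lebedeva, Matveev, Petrunin and Shevchishin \cite{LMPS}.

We also obtain the stronger form of the theorem proved in \cite{BC}. Let $\reg$ be the set of points of $P$ with a Euclidean neighborhood, and let $g_P$ be its flat metric.

\begin{defn}
A Ricci flow $(M,g(t))$, $t\in(0,T)$, on a closed orbifold \textbf{emerges from} $P$ if there is a smooth embedding $\iota:\reg\to M$ with two properties as $t\searrow0$. First, $\iota^*g(t)\to g_P$ locally smoothly. Second, $(M,d_{g(t)},\iota(x))\to(P,d_P,x)$ in the pointed Gromov--Hausdorff sense for each $x\in\reg$.
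\end{defn}

\begin{thm}\label{thm:flow}
For $P$ as in Theorem~\ref{thm:main}, some Ricci flow with geometrically nonnegative curvature, defined on a closed orbifold homeomorphic to $P$, emerges from $P$.
\end{thm}

Let $I$ be the curvature tensor of constant sectional curvature $1$, and define the \emph{defect} of a metric by
\[
\ell=\min\{b\ge0:\Rm+bI\in\CC\}.
\]
The approximations of $P$ in \cite{BC} have a defect that is controlled only in a Morrey norm. Most of the work there goes into establishing this control and into building an existence theory for Ricci flow that accepts it. Our main observation is that the defect can be made uniformly small.

\begin{thm}\label{thm:approx}
For $P$ as in Theorem~\ref{thm:main}, there are orbifold structures and Riemannian metrics $g_i$ on the topological space $P$ such that $\sup\ell_{g_i}\to0$, $g_i\to g_P$ locally smoothly on $\reg$, and $(P,d_{g_i})\to(P,d_P)$ in the Gromov--Hausdorff sense.
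\end{thm}

The analytic input is then a small variation on the theorem of Bamler, Cabezas-Rivas and Wilking \cite{BCW}. We prove it in full, since \cite{BCW} treats manifolds and other curvature cones. Here and below $|\cdot|$ applied to a set denotes volume.

\begin{thm}\label{thm:existence}
For $n\ge2$ and $v>0$ there are $\eps_0,\tau\in(0,1]$ and $C<\infty$ such that the following holds. Let $0<\eps\le\eps_0$ and $0<\delta\le1$, with $\delta=1$ if $n=2$. Let $(M^n,g)$ be a closed Riemannian orbifold satisfying
\begin{itemize}
\item[\textup{\textbf{(A1)}}] $|B(x,r)|\le v^{-1}r^n$ for all $x$ and $r>0$, and $|B(x,r)|\ge vr^n$ if $r\le1$;
\item[\textup{\textbf{(A2)}}] $\sup_M\ell\le\eps\delta^{-2}$ and $\int_M\ell\,d\mu\le\eps\delta^{n-2}$.
\end{itemize}
Then the Ricci flow starting at $g$ exists on $[0,\tau]$. With $\omega(t)=\min\{\delta^{-2},\delta^{n-2}t^{-n/2}\}$, it satisfies
\[
|\Rm|\le\frac Ct,\qquad |B_t(x,\sqrt t)|\ge\frac{t^{n/2}}C,\qquad \ell\le C\eps\,\omega(t),\qquad d_0-C\sqrt t\le d_t\le e^{C\eps}d_0 .
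\]
\end{thm}

The case $\delta=1$ turns Theorem~\ref{thm:approx} into Theorem~\ref{thm:flow}. The limit $\delta\to0$ shows that a small defect concentrated at a point disappears under the flow when $n\ge3$. We use this to replace an isolated cone point by a positively curved cap.

\medskip
The idea behind Theorem~\ref{thm:approx} is as follows. Once the faces of higher dimension have been smoothed, the metric near a face $F$ is the product of $F$ and a cone over a smooth link. The tip of this cone must be capped at a scale $f$ that tends to zero at $\partial F$, and varying the scale usually creates negative curvature. However, if the cap $N$ is positively curved and $f$ is \emph{concave} with small gradient, then the warped product $F\times_fN$ is nonnegatively curved, no matter how large the curvature of $N$ is. We join this warped product to the old metric by bending the latter into the graph of a concave function of slope $O(\eps)$.

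Negative curvature appears only where the deformation is switched off. There it has size $\eps/d^2$, where $d$ is the distance to $\partial F$. Near a face in $\partial F$, such an error is removed by narrowing the normal cone by a factor $1-C\eps$. After the last step the defect is $O(\eps)$ everywhere. No estimate on the caps is ever needed.

\medskip
Several ingredients come from earlier work. The descending induction over the skeleta, with scale functions that are homogeneous near lower faces, is the scheme of \cite{LMPS} and \cite{BC}. From \cite{BC} we also take the use of Ricci flow to connect a link to a round one, the evolution inequality for $\ell$, and a packing argument for noncollapsing. We prove the last two again. The bootstrap in Section~\ref{sec:flow} follows Simon \cite{Sim} and \cite{BCW}, with a barrier in place of the Gaussian heat kernel bound of \cite{BCW}.

Smooth cones with nonnegative curvature operator were desingularized by Deruelle \cite{Der} using expanding solitons, and these were glued into compact spaces by Gianniotis and Schulze \cite{GS}. Chan, Lavoyer and Lee \cite{CLL} recently obtained such solitons from a stability theorem. Our caps are analogues for the cone $\CC$. We follow the strategy of \cite{Der,CLL} of moving along a path of links, but use none of their results. Graphs and warped products of concave functions are familiar sources of nonnegative curvature; see \cite{AB,LMPS,LV}. The existence theorem under Morrey bounds in \cite{BC} is of independent interest, and we do not reprove it or its gap corollary.

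\medskip
Section~\ref{sec:background} lists the standard results that we use. Section~\ref{sec:cone} treats the cone $\CC$, and Section~\ref{sec:flow} proves Theorem~\ref{thm:existence}. The caps are built in Section~\ref{sec:caps}. Section~\ref{sec:construction} contains the proofs of Theorems~\ref{thm:approx}, \ref{thm:flow} and~\ref{thm:main}.

\section{Background material}\label{sec:background}

\subsection{Polyhedral spaces}
Fix $P$ as in Theorem~\ref{thm:main} and a finite triangulation of $P$ by Euclidean simplices. A \emph{face} is an open simplex. We write $E<F$ if $E\subset\partial F$, and we denote the $k$-skeleton by $P^{(k)}$, with $P^{(-1)}=\emptyset$. Each face $F$ has a Euclidean metric $g_F$, a normal link $L_F$ and a normal cone $C(L_F)$.

The assumptions on $P$ have the following consequences \cite[Chapter~12]{AKP}. The triangulation is pure, and each $(n-1)$-face lies in exactly two $n$-simplices. Links of faces of codimension at least two are connected. In codimension two they are circles of length at most $2\pi$. The open set $\reg$ is a union of faces and contains $P\setminus P^{(n-2)}$. Since the links are connected, the distance between two points of $\reg$ is the infimum of the lengths of curves in $\reg$ joining them.

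\subsection{Ricci flow on orbifolds}
Orbifolds are effective, connected and without boundary. The maximum principle and the usual Laplacian and volume comparison theorems hold on them. A complete orbifold with sectional curvature at least $-1$ is an Alexandrov space with the same bound. We use the following facts.

\begin{itemize}
\item[\textbf{(R1)}] The Ricci flow of a closed orbifold exists uniquely for a short time, continues while the curvature is bounded, and obeys Shi's estimates. Pointed complete flows subconverge smoothly if their curvature is uniformly bounded on compact time intervals and a ball of fixed radius about the base point has volume bounded below \cite[Section~5]{KL}.

\item[\textbf{(R2)}] If $|\Rm|\le K/t$, then $d_t\ge d_0-C_n\sqrt{Kt}$ \cite[Theorem~17.2]{HamFS}, \cite[Lemma~8.3]{Per}. This also holds on orbifolds, because minimizing geodesics between manifold points avoid the singular set.

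\item[\textbf{(R3)}] A complete ancient orbifold Ricci flow with bounded nonnegative curvature operator is flat if $|B_t(x,r)|\ge vr^n$ for some $v>0$ and all $x,t,r$ \cite[11.4]{Per}, \cite[Lemma~6.9]{KL}.

\item[\textbf{(R4)}] Let $g_i(t)$, $t\in[0,\tau]$, be Ricci flows on closed orbifolds with $|\Rm|\le K/t$. Suppose that $g_i(0)$ converges locally smoothly to a Riemannian metric on a common open submanifold $U$. Then a subsequence converges locally smoothly on $U\times[0,\tau]$. This is the local curvature estimate \cite[Theorem~3.1]{Chen}, combined with (R2) and the local derivative estimates \cite[Theorem~3.29]{MT}.

\item[\textbf{(R5)}] Let $L$ be a closed orbifold of dimension at least three, or a closed surface without orbifold points. The normalized Ricci flow of a metric on $L$ with positive curvature operator converges smoothly to a metric of constant positive curvature; see \cite[Theorem~1 and the paragraph after it]{BW} and \cite{HamS}.
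\end{itemize}

\section{Geometrically nonnegative curvature}\label{sec:cone}

\subsection{The cone and two constructions}
We regard algebraic curvature tensors also as symmetric operators on $\Lambda^2\R^n\cong\mathfrak{so}(n)$, with the trace inner product. The cone $\CC$ consists of the finite sums $\sum\alpha_\mu\otimes\alpha_\mu$ with simple two-forms $\alpha_\mu$. It is closed, being the cone over a compact convex set of operators of trace one. As a set of $(0,4)$-tensors it is independent of the metric and is preserved by restriction to subspaces. It contains the Kulkarni--Nomizu product $A\owedge B$ of any positive semidefinite forms, because $(a\otimes a)\owedge(b\otimes b)=(a\wedge b)\otimes(a\wedge b)$.

A curvature tensor $S$ satisfies $\langle S,\cdot\,\rangle\ge0$ on $\CC$ exactly when its sectional curvatures are nonnegative. If such an $S$ is nonzero, then $\langle S,I\rangle=\frac12\scal(S)>0$. So $I=\frac12g\owedge g$ is an interior point of $\CC$, and
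\[
\lambda=\max\{b\in\R:\Rm-bI\in\CC\},\qquad \ell=\max\{-\lambda,0\}
\]
are Lipschitz functions of $\Rm$. The curvature operator is bounded below by $\lambda$.

For the metric $g+du^2$ of a graph, the Gauss formulas read
\begin{equation}\label{eq:graph}
\Rm_{g+du^2}=\Rm_g+\frac{\nabla^2u\owedge\nabla^2u}{2(1+|\nabla u|^2)},\qquad
\nabla^2_{g+du^2}w=\nabla^2w-\frac{\langle\nabla u,\nabla w\rangle}{1+|\nabla u|^2}\nabla^2u .
\end{equation}
For a warped product with base $(B,g_B)$ and fiber metric $h$ we have
\begin{equation}\label{eq:warp}
\Rm_{g_B+w^2h}=\Rm_{g_B}-w\,\nabla^2w\owedge h+w^2\bigl(\Rm_h-|\nabla w|^2I_h\bigr).
\end{equation}
Hence the condition $\ell=0$ passes to graphs of concave functions. It also passes from the base to the warped product if $w$ is concave and $|\nabla w|^2\le\lambda_h$.

\subsection{Evolution under the Ricci flow}

\begin{prop}\label{prop:evolution}
Along a Ricci flow, in the barrier sense,
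\[
(\partial_t-\Delta)\lambda\ge0\ \text{ where }\lambda\ge0,\qquad
(\partial_t-\Delta)\ell\le\scal\,\ell+n^2\ell^2\ \text{ where }\ell>0 .
\]
\end{prop}

\begin{proof}
Recall that $(\nabla_t-\Delta)\Rm=2Q(\Rm)$ with $Q(R)=R^2+R^\#$. At a given point of spacetime put $R=\Rm-\lambda I\in\partial\CC$. Choose $S$ with $\langle S,\cdot\,\rangle\ge0$ on $\CC$, $\langle S,R\rangle=0$ and $\langle S,I\rangle=1$. Extend $S$ by parallel transport in space and time. Then $\langle S,\Rm\rangle$ touches $\lambda$ from above. By \cite[Lemma~2.1]{BW}, at the given point,
\begin{equation}\label{eq:support}
(\partial_t-\Delta)\langle S,\Rm\rangle=2\langle S,Q(R)\rangle+2\lambda\langle S,\Ric(R)\owedge\id\rangle+2(n-1)\lambda^2 .
\end{equation}
Write $R=\sum c_\mu\alpha_\mu\otimes\alpha_\mu$ with $c_\mu>0$ and unit simple $\alpha_\mu$. Then $S(\alpha_\mu,\alpha_\mu)=0$ for all $\mu$.

Let $\alpha$ and $\beta=x\wedge y$ be two of the $\alpha_\mu$, and view $\alpha$ as a skew endomorphism. The two-form
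\[
\gamma(s)=(x+s\alpha x)\wedge(y+s\alpha y)=\beta+s[\alpha,\beta]+s^2\langle\alpha,\beta\rangle\alpha
\]
is simple. So $S(\gamma(s),\gamma(s))$ is nonnegative and vanishes at $s=0$, and its $s^2$-coefficient is nonnegative. Summing these coefficients gives
\[
2\langle S,Q(R)\rangle=\sum_{\mu,\nu}c_\mu c_\nu\Bigl(2\langle\alpha_\mu,\alpha_\nu\rangle S(\alpha_\mu,\alpha_\nu)+S([\alpha_\mu,\alpha_\nu],[\alpha_\mu,\alpha_\nu])\Bigr)\ge0 .
\]

Next take an orthonormal basis with $\alpha_\mu=e_1\wedge e_2$, and put $S_{ij}=S(e_i\wedge e_j,e_i\wedge e_j)\ge0$. Since $S_{12}=0$ and $\sum_{i<j}S_{ij}=1$,
\[
\langle S,\Ric(\alpha_\mu\otimes\alpha_\mu)\owedge\id\rangle=\sum_{j\ge3}(S_{1j}+S_{2j})\in[0,1].
\]
Therefore $0\le2\langle S,\Ric(R)\owedge\id\rangle\le2\sum c_\mu=\scal(R)=\scal-n(n-1)\lambda$. Both inequalities now follow from \eqref{eq:support}.
\end{proof}

\section{Ricci flows with small defect}\label{sec:flow}

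In this section we prove Theorem~\ref{thm:existence}. Note that $t\,\omega(t)\le1$ and $\int_0^1\omega\,dt\le3$; the second bound is the reason for taking $\delta=1$ when $n=2$.

\subsection{A priori assumptions}
Let $g$ satisfy (A1) and (A2). Suppose that its flow exists on $[0,T]$, where $T\le\tau$, and satisfies
\[
\textbf{(B1)}\quad|\Rm|\le K/t,\qquad\qquad\textbf{(B2)}\quad\ell\le\eta\,\omega(t).
\]
We always take $\eta\le1/(6n^2)$. The constants will be fixed in the order $v_1$, $K$, $(\eta,\tau)$, $\eps_0$, and they depend only on $n$ and $v$. From (R2) and $\Ric\ge-(n-1)\ell$ we get
\begin{equation}\label{eq:dist}
d_0-C_n\sqrt{Kt}\le d_t\le2d_0 .
\end{equation}

\subsection{Improvement of (B1)}

\begin{lemma}\label{lem:volume}
There is $v_1=v_1(n,v)>0$ such that, for every $K$, if $\eta$ and $\tau$ are small in terms of $n,v,K$, then
\begin{equation}\label{eq:noncollapsed}
|B_t(x,r)|\ge v_1r^n\qquad\text{for } r\le\sqrt t,\ t\le T .
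\end{equation}
\end{lemma}

\begin{proof}
Consider Alexandrov spaces of curvature at least $-1$. In dimension less than $n$, volume comparison shows that a ball of radius $3$ contains at most $C_n\sigma^{1-n}$ points that are $\sigma/2$-separated, for $\sigma\in(0,1)$. Fix $\sigma$ with $v^2\sigma^{-n}>C_n\sigma^{1-n}$. Then there is $v_1>0$ with the following property: in dimension $n$, if $B(x,2)$ contains at least $v^2\sigma^{-n}$ such points, then $|B(x,r)|\ge v_1r^n$ for $r\le1$. Indeed, a sequence of counterexamples would subconverge to a space of dimension less than $n$ \cite[Theorem~10.8]{BGP}, which has no room for these points.

Put $\rho=A\sqrt t$, where $A\ge1$ and $C_n\sqrt K\le\sigma A/2$, and assume $\eta,\tau\le A^{-2}$. By (A1), a maximal $\sigma\rho$-separated subset of $B_0(x,\rho)$ has at least $v^2\sigma^{-n}$ points. By \eqref{eq:dist}, at time $t$ these points lie in $B_t(x,2\rho)$ and are $\sigma\rho/2$-separated. By (B2), the metric $\rho^{-2}g(t)$ has sectional curvature at least $-1$. So the first paragraph applies to it.
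\end{proof}

\begin{lemma}\label{lem:curvature}
There is $K=K(n,v_1)$ such that every Ricci flow on a closed $n$-orbifold satisfying $\ell\le1/t$ and \eqref{eq:noncollapsed} on $(0,T]$ has $|\Rm|\le K/(2t)$.
\end{lemma}

\begin{proof}
Otherwise there are such flows with $Q_i=\max t|\Rm|\to\infty$. Let the maximum be attained at $(x_i,t_i)$. Rescale by $Q_i/t_i$ and shift $t_i$ to time $0$. On $[-Q_i/2,0]$ the new flows satisfy $|\Rm|\le2$, $\ell\le2/Q_i$, and $|B(x,r)|\ge v_1r^n$ for $r^2\le Q_i/2$. Moreover $|\Rm|(x_i,0)=1$. A limit provided by (R1) contradicts (R3).
\end{proof}

We now fix $K$ as in Lemma~\ref{lem:curvature}, and then $\eta,\tau$ as in Lemma~\ref{lem:volume}.

\subsection{Improvement of (B2)}

\begin{lemma}\label{lem:defect}
We have $\ell\le C_1\eps\,\omega(t)$ on $[0,T]$, where $C_1=C_1(n,v)$.
\end{lemma}

\begin{proof}
Let $u\ge0$ solve $\partial_tu=\Delta u+\scal\,u$ with $u(\cdot,0)=\ell(\cdot,0)$. Proposition~\ref{prop:evolution}, (B2) and the maximum principle give $\ell\le e^{3n^2\eta}u\le2u$. Let $(x,t)$ be a maximum point of $u/\omega$ on $M\times[0,T]$, and put $U=u(x,t)$. It suffices to show that $U\le C\eps\,\omega(t)$. If $t=0$ this is (A2), so let $t>0$.

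For $s\in[t/2,t]$ we have $u\le2^{n/2}U$ by maximality. We also have $|\scal|\le C/t$ and $|\nabla\scal|\le Ct^{-3/2}$ by (B1) and Shi's estimates. The function $G=(s-t/2)|\nabla u|^2+u^2$ therefore satisfies $(\partial_s-\Delta)G\le CG/t$, and so $|\nabla u|\le CU/\sqrt t$ at time $t$. Thus $u\ge U/2$ on a ball $B=B_t(x,c\sqrt t)$ with $c=c(n,v)\in(0,\frac12)$. By \eqref{eq:noncollapsed},
\begin{equation}\label{eq:mean}
U\le Ct^{-n/2}\int_Bu\,d\mu_t .
\end{equation}
Since $\partial_td\mu=-\scal\,d\mu$, the integral $\int_Mu\,d\mu_t$ is constant. It is at most $\eps\delta^{n-2}$ by (A2). This proves the claim when $t\ge\delta^2$.

Suppose that $t\le\delta^2$, so that $\Ric\ge-(n-1)/t$ on $[0,t]$. Let $w\ge0$ solve $(\partial_s+\Delta)w=0$ on $[0,t]$, where $w(\cdot,t)\le1$ equals $1$ on $B$ and is supported in $B_t(x,\sqrt t)$. Then $\int_Muw\,d\mu_s$ is constant, and hence
\begin{equation}\label{eq:dual}
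\int_Bu\,d\mu_t\le\eps\delta^{-2}\int_Mw(\cdot,0)\,d\mu_0 .
\end{equation}
Fix a manifold point $y$ and put $q=1+d_s(y,\cdot)^2/t$. The Ricci bound and Laplacian comparison show that $\partial_sq$, $\Delta q$ and $|\nabla q|^2$ are at most $Cq/t$ in the barrier sense. So $\psi=e^{C(t-s)/t}q^n$ satisfies $(\partial_s+\Delta)\psi\le0$ for a suitable $C$. By \eqref{eq:dist}, on the support of $w(\cdot,t)$ we have $\psi(\cdot,t)\ge C^{-1}(1+d_0(x,y)^2/t)^n$. Comparing $w$ with a multiple of $\psi$ and evaluating at $(y,0)$, we obtain
\[
w(y,0)\le C\bigl(1+d_0(x,y)^2/t\bigr)^{-n}.
\]
Summing over dyadic annuli and using (A1) gives $\int_Mw(\cdot,0)\,d\mu_0\le Ct^{n/2}$. Together with \eqref{eq:mean} and \eqref{eq:dual}, this yields $U\le C\eps\delta^{-2}=C\eps\,\omega(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Take $C_1\ge1$ and $\eps_0=\eta/(2C_1)$. Then (B1) and (B2) hold for a short time. Let $T\le\tau$ be maximal such that the flow exists on $[0,T]$ and satisfies them; this maximum is attained by (B1) and (R1). The three lemmas improve both bounds by a factor of two, so $T=\tau$. The stated estimates are (B1), \eqref{eq:noncollapsed}, Lemma~\ref{lem:defect} and \eqref{eq:dist}. The sharper upper distance bound follows by integrating $\Ric\ge-(n-1)C_1\eps\,\omega$.
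\end{proof}

\section{Capping a smooth link}\label{sec:caps}

Call a closed Riemannian orbifold $(L^m,h)$ \emph{admissible} in either of two cases:
\begin{itemize}
\item it is a circle of length at most $2\pi$;
\item $m\ge2$ and $\lambda_h\ge1$, and $L$ has no orbifold points if $m=2$.
\end{itemize}
Let $\Sigma L$ be the topological suspension, and let $\Sigma h=d\theta^2+\sin^2\theta\,h$ on $(0,\pi)\times L$. By \eqref{eq:warp} we have $\Rm_{\Sigma h}=I+\sin^2\theta\,(\Rm_h-I_h)$, so $\lambda_{\Sigma h}\ge1$ for admissible $h$.

\begin{prop}\label{prop:cap}
Let $(L^m,h)$ be admissible and let $0<\theta_0<\pi/4$. Then the orbifold structure of $(0,\pi)\times L$ extends to $\Sigma L$, and $\Sigma L$ carries a smooth metric with $\lambda>0$ that equals $\Sigma h$ for $\theta_0\le\theta\le\pi-\theta_0$. If $m=1$, then $\Sigma L$ is a manifold.
\end{prop}

\begin{proof}
If $L$ is a circle of length $2\pi\kappa$, take $A(\theta)^2d\theta^2+\sin^2\theta\,h$. Here $A$ is symmetric about $\pi/2$, nondecreasing on $[0,\pi/2]$, equal to $\kappa$ near $0$, and equal to $1$ on $[\theta_0,\pi/2]$. This metric is smooth on $\Sph^2$ and has curvature $A^{-2}+A^{-3}A'\cot\theta>0$.

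Let $m\ge2$. By (R5) the normalized Ricci flow joins $h$ to a metric of constant curvature, and by Proposition~\ref{prop:evolution} it keeps $\lambda$ positive. After rescaling we get a $C^\infty$-continuous path $(h_s)_{s\in[0,1]}$ with $\lambda_{h_s}\ge1$, where $h_1=h$ and $h_0$ has constant curvature $1$. Thus $(L,h_0)=\Sph^m/\Gamma$ for a finite group $\Gamma\subset O(m+1)$, and $\Sigma L=\Sph^{m+1}/\Gamma$. We lift everything to the spheres and work with $\Gamma$-invariant metrics, a class preserved by the Ricci flow.

Say that a metric on the path is \emph{cappable} if the conclusion holds for it, on $\Sph^{m+1}$, for every $\theta_0$. The round metric $h_0$ is cappable. So it suffices to find $\kappa>0$ with the following property: if $h'$ and $h''$ lie on the path, $\|h''-h'\|_{C^2}\le\kappa$, and $h'$ is cappable, then $h''$ is cappable. Constants below depend only on the path.

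\smallskip
\emph{Step 1: a metric with concentrated defect.} For small $\delta>0$, let $\hat g$ be a capped metric for $h'$ with $\theta_0=\delta$. The two regions $\{\theta\le\pi/4\}$ and $\{\theta\ge3\pi/4\}$ are positively curved, and their boundaries have principal curvatures $1$. So each lies within distance $1$ of its boundary, and $\diam\hat g\le7$. The volume of the remaining region is bounded below. By volume comparison there is $v>0$, independent of $\delta$, such that (A1) holds for every metric between $\frac12\hat g$ and $2\hat g$.

Let $\chi_\delta(\theta)$ be a cutoff that is supported in $(\delta,\pi-\delta)$, equals $1$ on $[2\delta,\pi-2\delta]$, and satisfies $|\chi_\delta^{(j)}|\le C\delta^{-j}$ for $j\le2$. Put
\[
g_\delta=\hat g+\chi_\delta(\theta)\sin^2\theta\,(h''-h').
\]
Outside the two transition annuli this metric is $\hat g$ or $\Sigma h''$, so its defect vanishes there. The annuli have volume at most $C\delta^{m+1}$. On them $|\Rm_{\hat g}|\le C\delta^{-2}$ and $|\nabla^j(g_\delta-\hat g)|\le C\kappa\delta^{-j}$ for $j\le2$, so $\ell\le C\kappa\delta^{-2}$. Hence (A2) holds in dimension $m+1\ge3$ with $\eps=C\kappa$. Fix $\kappa$ so small that Theorem~\ref{thm:existence} applies.

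\smallskip
\emph{Step 2: flowing and gluing.} Take $\delta_i\to0$ and let $g_i(t)$, $t\in[0,\tau]$, be the flow of $g_{\delta_i}$. By Theorem~\ref{thm:existence} and (R1), a subsequence converges smoothly for $t>0$ to a flow on a closed manifold. The limit has $\lambda\ge0$, because
\[
\ell_{g_i(t)}\le C\delta_i^{m-1}t^{-(m+1)/2}\longrightarrow0 .
\]

Given $\theta_0$, put $W=\{\theta_0/2\le\theta\le\pi-\theta_0/2\}$. Let $\chi(\theta)$ be a cutoff supported in $W$ that equals $1$ for $\theta_0\le\theta\le\pi-\theta_0$. For large $i$ we have $g_i(0)=\Sigma h''$ on a fixed neighborhood of $W$. By (R4), after passing to a further subsequence, there is $t_0>0$ such that for $t\le t_0$ and large $i$ both $g_i(t)$ and $\chi\,\Sigma h''+(1-\chi)g_i(t)$ have $\lambda\ge\frac12$ on $W$.

In particular the limit flow has $\lambda>0$ somewhere at time $t_0/2$. By Proposition~\ref{prop:evolution} and the strong maximum principle, it has $\lambda>0$ everywhere at time $t_0$. The same is then true of $g_i(t_0)$ for large $i$. So $\chi\,\Sigma h''+(1-\chi)g_i(t_0)$ is the required metric.
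\end{proof}

\section{Construction of the approximations}\label{sec:construction}

Unless stated otherwise, $C$ now denotes constants that depend only on $P$ and its triangulation.

\subsection{Tubes around the faces}
Let $b_j:P\to[0,1]$ be the barycentric coordinate of the $j$-th vertex, and let $J(F)$ index the vertices of a face $F$. Let $\beta_0\ge\beta_1\ge\cdots$ be the values of the $b_j$ in decreasing order. Then
\[
M_k:=P\setminus P^{(k-1)}=\{\beta_k>0\},\qquad \beta_0\ge\frac1{n+1}.
\]
Orthogonal projection in each simplex gives coordinates $(y_F,z_F)\in\aff F\times C(L_F)$ on the open star of $F$. Put $r_F=|z_F|$. If $E<F$, then on the star of $F$ we can write
\[
y_F=(y_E,p),\qquad z_E=(p,z_F),
\]
where $p$ is the component tangent to $F$ and normal to $E$.

Fix a smooth probability density $\zeta$ supported in $[1,2]$. For positive arguments define the regularized minimum
\[
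\mathfrak m(x_0,\dots,x_k)=\int\min_j(t_jx_j)\prod_j\zeta(t_j)\,dt_j .
\]
It is smooth, concave and homogeneous of degree one, and $\min\le\mathfrak m\le2\min$. Any argument that is at least twice another can be deleted without changing its value. So in bounding its derivatives we may assume that all arguments lie in $[1,3]$. This gives $|D\mathfrak m|\le C$ and $|D^2\mathfrak m|\le C/\mathfrak m$.

For a small constant $c>0$ and each face $F$ with $\dim F\le n-2$, put
\[
\varphi_F=c\,\mathfrak m\bigl((b_j)_{j\in J(F)}\bigr)\ \text{ on }F,\qquad U_F=\{y_F\in F,\ r_F<\varphi_F(y_F)\}.
\]
We view $\varphi_F$ as a function on $U_F$ through $y_F$. On $F$ it is positive and concave, with
\begin{equation}\label{eq:phi}
|\nabla\varphi_F|\le C,\qquad|\nabla^2\varphi_F|\le C/\varphi_F .
\end{equation}

\begin{lemma}\label{lem:tubes}
For suitable $c$, the coordinates identify $U_F$ with the whole subset $\{r_F<\varphi_F\}$ of $F\times C(L_F)$, and the following hold.
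\begin{enumerate}
\item[\textup{(i)}] If $\dim F=k$, then $\beta_k\le C\varphi_F$ and $r_F\le C\beta_{k+1}$ on $U_F$. Outside the half tubes $\{r_F<\varphi_F/2\}$ of all $k$-faces, $\beta_k\le C\beta_{k+1}$.
\item[\textup{(ii)}] If $E\ne F$ and $U_E$ meets $U_F$, then $E<F$ or $F<E$.
\item[\textup{(iii)}] If $E<F$, then $U_E\cap U_F$ is cut out of $U_E$ by a dilation-invariant condition on $z_E$ alone. On this set $\varphi_F$ depends only on $p$, is homogeneous of degree one, and is at most $C|p|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend each $b_j|_F$ affinely to $\aff F$. There is $C_0$ such that all $b_j$ are $C_0$-Lipschitz on the affine span of each simplex, and such that on the star of each $F$,
\[
|b_j-b_j(y_F)|\le C_0r_F,\qquad r_F\le C_0\max_{j\notin J(F)}b_j .
\]
Take $c=1/(100C_0)$, and let $\mu=\min_{j\in J(F)}b_j(y_F)$. If $r_F<\varphi_F$, then $C_0r_F\le\mu/50$. Hence $b_j\ge49\mu/50$ for $j\in J(F)$, while $b_j\le\mu/50$ for all other $j$. The positivity of the former coordinates proves the opening claim. Moreover, on $U_F$ the set $J(F)$ indexes the $k+1$ strictly largest coordinates. This gives (ii) and the first part of (i).

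Suppose that $\beta_{k+1}$ is a sufficiently small fraction of $\beta_k$ at some point. Let $F$ be spanned by the vertices with the $k+1$ largest coordinates there. Then $r_F\le C_0\beta_{k+1}$ and $\mu\ge\beta_k/2$, so $r_F<\varphi_F/2$. This completes (i).

For (iii), consider a point of $U_E$ in the star of $F$; lying in this star is a dilation-invariant condition on $z_E$. We have $|y_F-y_E|\le r_E$. So the numbers $b_j(y_F)$ with $j\in J(E)$ exceed twice the absolute values of those with $j\in J(F)\setminus J(E)$. The latter are linear functions of $p$. Thus $y_F\in F$ exactly when these linear functions are positive, and in that case $\varphi_F$ is $c$ times their regularized minimum.
\end{proof}

\subsection{Smoothing the faces}

\begin{prop}\label{prop:induction}
For all small $\eps>0$ and $k=n-1,\dots,0$, there are an orbifold structure on $M_k$ and a Riemannian metric $g_k=g_k^\eps$ with the following properties.
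\begin{enumerate}
\item[\textup{(a)}] $\ell_{g_k}\le C\eps\beta_k^{-2}$.
\item[\textup{(b)}] For each face $E$ with $\dim E<k$, the orbifold $U_E\cap M_k$ is an open part of the product of $E$ and a cone, and
\[
g_k=g_E+d\rho_E^2+\rho_E^2h_E .
\]
Here $h_E$ is an orbifold metric on the corresponding open subset of $L_E$. The radius $\rho_E$ is a function of $z_E$, homogeneous of degree one, with $r_E\le\rho_E\le(1+C\eps)r_E$.
\item[\textup{(c)}] On $\reg\cap M_k$ the smooth structure is the flat one, and $g_k\to g_P$ locally smoothly as $\eps\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with $g_{n-1}=g_P$ and $\rho_E=r_E$. Let $k\le n-2$ and suppose that $g_{k+1}$ has been constructed. The tubes of the $k$-faces are disjoint, so we treat each $k$-face $F$ separately. Only tubes of singular faces are ever modified. If $F\subset\reg$, then every face $F'>F$ is also regular, so $g_{k+1}=g_P$ on $U_F\setminus F$ by Lemma~\ref{lem:tubes}(ii). In this case we extend the metric by $g_P$.

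Let $F$ be singular, and drop the subscript $F$ from $\varphi,\rho,h,L$. By (b),
\[
g_{k+1}=g_F+d\rho^2+\rho^2h\qquad\text{on }U_F\setminus F,
\]
where $(L,h)$ is a closed orbifold of dimension $m=n-k-1$. If $m=1$, it is the original circle. If $m=2$, it has no orbifold points, because the step $k=n-2$ below produces a manifold.

For $m\ge2$, restrict the curvature tensor \eqref{eq:warp} to $TL$. This gives $\lambda_h\ge1-\rho^2\ell_{g_{k+1}}$. By (a) and Lemma~\ref{lem:tubes}(i), we get $\lambda_h\ge1-\eps'$ with $\eps'=C\eps$. So in all cases
\[
h'=(1-\eps')^2h
\]
is admissible. Let $\hat h$ be the metric on $\Sigma L$ that Proposition~\ref{prop:cap} provides for $h'$ and $\theta_0=\eps$. Choose $a\in(0,\eps]$ so small that
\begin{equation}\label{eq:a}
a^2\sup_F|\nabla\varphi|^2\le\min\lambda_{\hat h}.
\end{equation}

\smallskip
\emph{Step 1: narrowing and bending.} Fix a cutoff $\chi$, independent of $\eps$, that equals $1$ on $[0,\frac12]$ and $0$ on $[\frac34,\infty)$. Let $\psi$ be a smooth concave function on $[0,\infty)$ with $-C\eps\le\psi'\le0$ such that
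\[
\psi(s)=\sqrt{a^2-s^2}\ \text{ for }s\le a\sin2\eps,\qquad \psi\text{ is affine for }s\ge a\sin3\eps .
\]
Put $s=\rho/\varphi$. On $\{0<s<1\}\subset U_F$ define
\begin{equation}\label{eq:new}
\tilde g=g_F+d\rho^2+du^2+w^2h,\qquad u=\varphi\,\chi(s)\psi(s),\qquad w=\bigl(1-\eps'\chi(s)\bigr)\rho .
\end{equation}
This agrees with $g_{k+1}$ for $s\ge\frac34$. To estimate its curvature we use the identity
\begin{equation}\label{eq:hess}
\nabla^2\bigl(\varphi\,\Psi(s)\bigr)=\Psi'\,\nabla^2\rho+(\Psi-s\Psi')\,\nabla^2\varphi+\varphi\,\Psi''\,ds^2,
\end{equation}
which holds for any function $\Psi$ of one variable and any background metric.

On $\{s\le\frac12\}$, the metric $\tilde g$ is that of the graph of $u=\varphi\psi(s)$ over $g_F+d\rho^2+\rho^2h'$. The latter metric has $\ell=0$ by \eqref{eq:warp}. With respect to it, $\rho$ is convex and $\varphi$ is concave. Since $\psi'\le0$, $\psi''\le0$ and $\psi-s\psi'\ge\psi(0)>0$, each term of \eqref{eq:hess} is nonpositive. So $u$ is concave, and by \eqref{eq:graph}
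\[
\ell_{\tilde g}=0\qquad\text{on }\{0<s\le\tfrac12\}.
\]

On $\{\frac12\le s<1\}$, both $u$ and $w-\rho$ have the form $\varphi\,\Psi(s)$ with $\|\Psi\|_{C^2}\le C\eps$. Work in the flat metric $g_F+d\rho^2$. By \eqref{eq:phi} and \eqref{eq:hess}, both functions have gradient at most $C\eps$ and Hessian at most $C\eps/\varphi$. Now pass to the base $g_B=g_F+d\rho^2+du^2$. By \eqref{eq:graph},
\[
|\Rm_{g_B}|\le C\eps^2\varphi^{-2},\qquad|\nabla^2_{g_B}w|\le C\eps\varphi^{-1},\qquad|\nabla w|^2_{g_B}\le1+C\eps .
\]
We also have $w\ge\varphi/4$, and $\lambda_h\ge1-\eps'$ if $m\ge2$. So \eqref{eq:warp} gives
\begin{equation}\label{eq:error}
\ell_{\tilde g}\le C\eps\varphi^{-2}\qquad\text{on }\{\tfrac12\le s<1\}.
\end{equation}

\smallskip
\emph{Step 2: inserting the cap.} On $\{s<a\sin2\eps\}$ write $s=a\sin\theta$, and put $f=a\varphi$. Then $\rho=f\sin\theta$ and $u=f\cos\theta$. So \eqref{eq:new} is exactly the warped product
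\[
\tilde g=(g_F+df^2)+f^2\bigl(d\theta^2+\sin^2\theta\,h'\bigr).
\]
This region, including $F$, is homeomorphic to the product of $F$ and $\{\theta<2\eps\}\subset\Sigma L$. Give it the product orbifold structure and the metric
\begin{equation}\label{eq:capped}
(g_F+df^2)+f^2\hat h .
\end{equation}
This changes $\tilde g$ only where $\theta<\eps$, and it changes the smooth structure only by extending it over $F$. The function $f$ is concave on $F$. By \eqref{eq:graph}, the base $g_F+df^2$ has $\ell=0$, and $f$ is concave on this base as well. By \eqref{eq:a}, $|\nabla f|^2\le\lambda_{\hat h}$. So \eqref{eq:warp} shows that \eqref{eq:capped} has $\ell=0$.

Doing this for every $k$-face, and keeping $g_{k+1}$ elsewhere, defines $g_k$.

\smallskip
\emph{Step 3: the inductive properties.} For a singular face $F$, the set $\{s<1\}$ contains the half tube of $F$. On it, (a) follows from Steps 1 and 2 together with $\beta_k\le C\varphi$. On the tube of a regular face, $\ell=0$. At all other points the metric is unchanged and $\beta_k\le C\beta_{k+1}$, so (a) is inherited.

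For (b), let $\dim E<k$. Nothing changes in $U_E$ except inside the tubes $U_F$ with $F>E$. For regular $F$ the metric there is the original product. Let $F$ be singular, and let $X$ generate the dilations of $z_E$. By Lemma~\ref{lem:tubes}(iii), the functions $\varphi,\rho,u,w,f$ do not depend on $y_E$ and are homogeneous of degree one in $z_E$. The dilations fix $s$, $\theta$ and the coordinate in $L$. So $g_k$ is the sum of $g_E$ and a metric in the variable $z_E$ that is homogeneous of degree two.

Among the terms that we added to $g_{k+1}$, only $du^2$ fails to annihilate $X$. Hence
\[
g_k(X,\cdot)=\rho_E\,d\rho_E+u\,du=\tilde\rho_E\,d\tilde\rho_E,\qquad\text{where }\tilde\rho_E^2=\rho_E^2+u^2 .
\]
This identity extends over $F$ by continuity. Since $X\tilde\rho_E=\tilde\rho_E$, it says that $\tilde\rho_E=|X|$ has the unit gradient $X/\tilde\rho_E$. Together with homogeneity, this means that the metric in $z_E$ is a cone with radius $\tilde\rho_E$. Finally $|u|\le C\eps\varphi\le C\eps r_E$, which proves (b).

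For (c), note that $s$ is bounded away from zero on a compact subset of $\reg$, uniformly in $\eps$. For small $\eps$ such a set misses the cap, and $\psi$ is affine on the relevant range of $s$, with coefficients $O(\eps)$. The function $\rho$ is the $g_{k+1}$-length of the fixed dilation field of $z_F$. So it converges smoothly to $r_F$ by induction. Therefore
\[
g_k-g_{k+1}=du^2+(w^2\rho^{-2}-1)\,(g_{k+1}-g_F-d\rho^2)
\]
tends to zero locally smoothly.
\end{proof}

\subsection{Convergence of distances}
The lower curvature bound lets us prove Gromov--Hausdorff convergence without looking inside the caps. The volume estimate in the next proof is a standard device, going back to Gromov; compare \cite[Section~3]{CC}.

\begin{lemma}\label{lem:GH}
Let $g_i$ be orbifold metrics on $P$ with sectional curvature at least $-1$ that converge locally smoothly to $g_P$ on $\reg$. Then their distance functions $d_i$ converge to $d_P$ locally uniformly on $\reg\times\reg$. Moreover, for each $\gamma>0$, some compact subset of $\reg$ is $\gamma$-dense in $(P,d_i)$ for all large $i$.
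\end{lemma}

\begin{proof}
Curves in $\reg$ almost realize $d_P$, so $\limsup d_i\le d_P$ on $\reg\times\reg$. This bound is locally uniform, because the $d_i$ are locally equi-Lipschitz there.

The sets $P_\sigma=\{\beta_{n-1}\ge\sigma\}$ are compact and exhaust $P\setminus P^{(n-2)}$. The boundary of $P_\sigma$ is covered by the finitely many pieces $\{b_j=\sigma,\ b_l\le\sigma\}$ of the $n$-simplices. So it has area at most $C\sigma$ for $g_P$, and also for $g_i$ when $i\ge i(\sigma)$.

Fix $x\notin P^{(n-2)}$ and put $D=\diam P+4$. Constants may now depend on $x$, but not on $\sigma$ or $i$. For small $\sigma$ and large $i$, the set $P_\sigma$ contains a $g_i$-ball about $x$ of fixed radius and definite volume. Let $W$ be the set of points of $B_i(x,D)$ that are joined to $x$ by a minimizing geodesic leaving $P_\sigma$. We claim that $|W|\le C\sigma$.

To see this, let $\mathcal J(t,\xi)$ be the volume density in polar coordinates at $x$. Suppose the geodesic with direction $\xi$ first meets $\partial P_\sigma$ at time $t(\xi)$, before its cut point. Volume comparison gives $\mathcal J(t,\xi)\le C\mathcal J(t(\xi),\xi)$ at all later times $t\le D$ up to the cut point. The integral of $\mathcal J(t(\xi),\xi)$ over these directions is at most the area of $\partial P_\sigma$. This proves the claim.

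By volume comparison again, each ball of radius $\gamma\le1$ centered in $B_i(x,D-1)$ has volume at least $\gamma^n/C$. Choose $\sigma$ so small that such a ball cannot lie in $W$. Then, for large $i$, each $x'\in B_i(x,D-1)$ is within $\gamma$ of a point $x''$ that is joined to $x$ by a minimizing geodesic in $P_\sigma$. Since $P_\sigma\subset B_i(x,D-3)$ for large $i$, we get $B_i(x,D-1)\subset B_i(x,D-2)$. By connectedness this ball is all of $P$, so $P_\sigma$ is $\gamma$-dense.

If $x'\in\reg$ is fixed and $\gamma$ is small, then $d_P(x',x'')\le2\gamma$ for large $i$. Hence
\[
d_i(x,x')\ge d_i(x,x'')-\gamma\ge d_P(x,x'')-\gamma-o(1)\ge d_P(x,x')-3\gamma-o(1).
\]
So $d_i(x,x')\to d_P(x,x')$. The points $x$ considered are dense in $\reg$, and equicontinuity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Take $g_i=g_0^{\eps_i}$ with $\eps_i\to0$. These metrics are defined on $M_0=P$, and $\ell_{g_i}\le C\eps_i$ because $\beta_0\ge1/(n+1)$. Proposition~\ref{prop:induction}(c) and Lemma~\ref{lem:GH} give the two convergence statements.
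\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:flow}]
The metrics $g_i$ of Theorem~\ref{thm:approx} have sectional curvature at least $-1$, bounded diameter, and volume bounded below. By volume comparison they satisfy (A1) with a fixed $v$. They satisfy (A2) with $\delta=1$ and constants $\eps$ tending to zero. Theorem~\ref{thm:existence} gives flows $g_i(t)$ on a common interval $[0,\tau]$, with $\sup\ell\to0$.

By (R1), a subsequence converges smoothly for $t>0$ to a flow $(M,g(t))$ with $\ell=0$. The diameters are bounded, so $M$ is closed and the convergence is realized by orbifold diffeomorphisms $\Phi_i:P\to M$. In particular, $M$ is homeomorphic to $P$.

By (R4), we may assume that $g_i(t)$ converges locally smoothly on $\reg\times[0,\tau]$ to a family $g'(t)$ with $g'(0)=g_P$. The maps $\Phi_i|_{\reg}$ are then isometric embeddings between smoothly converging metrics. So they subconverge to a local diffeomorphism $\iota:\reg\to M$ with $\iota^*g(t)=g'(t)$. Thus $\iota^*g(t)\to g_P$ locally smoothly as $t\searrow0$.

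The distance estimates of Theorem~\ref{thm:existence} and Lemma~\ref{lem:GH} show that $\iota(\reg)$ is dense in $M$ and that
\[
d_P(x,x')-C\sqrt t\le d_{g(t)}\bigl(\iota(x),\iota(x')\bigr)\le d_P(x,x')\qquad\text{for }x,x'\in\reg .
\]
Letting $t\searrow0$, we see that $\iota$ is injective, hence an embedding. We also see that $(M,d_{g(t)},\iota(x))$ converges to $(P,d_P,x)$ for each $x\in\reg$. So the flow emerges from $P$, and its time-slices are the approximations required in Theorem~\ref{thm:main}.
\end{proof}

\end{document}
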